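# A short proof of time-averaged decay for kinetic Fokker–Planck equations on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brigati proved that the squared $L^2$ norm of a zero-average solution of the kinetic Fokker–Planck equation on the torus, averaged over a time window of any length, decays exponentially with prefactor one. We prove this by testing each Fourier mode against one plane wave transported by the free flow. The proof uses no Lions inequality, divergence equation, averaging lemma or modified norm. The rate is explicit, and its order is optimal for short windows and for large tori. The same estimate gives the algebraic decay for subexponential equilibria.

## 1. Introduction

### The theorem

Let $\mathbb T=(\mathbb R/L\mathbb Z)^d$. Let $\gamma$ be a smooth, positive, radial probability density on $\mathbb R^d$, and write $d\gamma=\gamma\,dv$. We study

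$$
\partial_t h+v\cdot\nabla_x h=\mathcal Lh,\qquad \mathcal Lh=\gamma^{-1}\nabla_v\cdot(\gamma\nabla_v h). \tag{1}
$$

The case treated in [1] is $\gamma=\gamma_\alpha\propto e^{-\langle v\rangle^\alpha}$, where $\langle v\rangle=\sqrt{1+|v|^2}$. Then $\mathcal L=\Delta_v-\alpha\langle v\rangle^{\alpha-2}v\cdot\nabla_v$.

As in [1], a *solution* is a function $h\in C([0,\infty);L^2(dx\,d\gamma))$ satisfying (1) in the sense of distributions. It has *zero average* if $h_0=h(0)$ satisfies $\iint h_0\,dx\,d\gamma=0$. Put

$$
E(t)=\iint h(t)^2\,dx\,d\gamma,\qquad D(t)=\iint|\nabla_vh(t)|^2\,dx\,d\gamma .
$$

We write $\|\cdot\|$ for the norm of $L^2(\gamma)$. The only further assumption on $\gamma$ is the Poincaré inequality in velocity:

$$
\Big\|u-\int u\,d\gamma\Big\|^2\le P\,\|\nabla u\|^2\qquad\text{for all smooth }u\in L^2(\gamma). \tag{2}
$$

For $\gamma_\alpha$ with $\alpha\ge1$ this is classical, and a proof is recalled in Section 3.

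**Theorem 1.** *Assume (2), and let $L,\tau>0$. Choose any $a\in(0,\pi\tau/L]$ and set*

$$
m=\Big|\int e^{iav_1}d\gamma\Big|,\qquad b=\sqrt{P(1-m^2)}+\frac{a^2L}{4\pi},\qquad \frac1\lambda=\frac{P}{1-m}+\frac{b^2}{(1-m)^2}.
$$

*Then every zero-average solution satisfies, for all $t\ge0$,*

$$
\lambda\int_t^{t+\tau}E(s)\,ds\le2\int_t^{t+\tau}D(s)\,ds \tag{3}
$$

*and*

$$
\frac1\tau\int_t^{t+\tau}E(s)\,ds\le e^{-\lambda t}E(0). \tag{4}
$$

*Moreover, $E(t)\le e^{\lambda\tau}e^{-\lambda t}E(0)$.*

Here $m<1$ because $e^{iav_1}$ is not $\gamma$-a.e. constant, so $\lambda>0$. Taking $\gamma=\gamma_\alpha$ gives the main theorem of [1] (Theorem 1 there) and its Corollary 2, with an explicit rate, for all $\alpha\ge1$, $d\ge1$ and $L,\tau>0$.

### Previous proofs

*Space-time inequalities.* Brigati [1] follows Albritton, Armstrong, Mourrat and Novack [2]. An averaging lemma bounds the space-time gradient of $\int h\,d\gamma$ in $H^{-1}$, and Lions' inequality converts this into an $L^2$ bound. Lions' inequality amounts to solving a divergence equation with Dirichlet conditions in time. Cao, Lu and Wang [3] and Brigati and Stoltz [4] construct such solutions explicitly.

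The most streamlined version I know is due to Eberle, Guillin, Hahn, Lörler and Michel [5], who call (3) a *flow Poincaré inequality*. They avoid the negative norm in velocity but still use a divergence lemma. For Gaussian velocities, Li and Lu [6] prove an entropic analogue on every window, with the optimal short-time order, using optimal transport.

*Modified norms.* The methods of Hérau [7], Villani [8], and Dolbeault, Mouhot and Schmeiser [9] add a corrector to the norm, estimate the terms in its derivative, and tune small parameters. See [10] for a recent sharp form. On the torus, the shortest version I know works mode by mode [11].

These methods give $E(t)\le Ce^{-ct}E(0)$ with $C>1$. Such a bound shows no loss of energy before time $(\log C)/c$, so a further argument is needed to obtain (4) for every $\tau$.

Both families of methods also handle confining potentials. The proof below uses translation invariance in $x$.

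### What is new

The contribution is the proof in Section 2, together with the formula for $\lambda$. If little energy is dissipated, a Fourier mode stays nearly constant in $v$. But in time $a/|k|$, free transport turns a constant in mode $k$ into a plane wave, which reduces the modulus of its mean by the factor $m$. One integration by parts makes this conflict quantitative. No auxiliary equation is solved, no moment equations are derived, and no corrector is built.

Deducing damped decay from the undamped flow is an old idea; see Haraux [12]. The closest argument I know is Lee's transport estimate [13, Lemma 3.1], which also compares a Fourier mode at two times along free transport. It is stated for bounded velocities and one suitable window length. It also requires $(\partial_t+v\cdot\nabla_x)h\in L^2$, which the energy estimate for (1) does not provide. Our time lag $a/|k|$ keeps the velocity gradient of the test function bounded uniformly in $k$. This allows both a diffusion operator and an arbitrary window.

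Frequency-dependent time scales also appear in [14], for bounded modal generators, and in [15], combined with Harnack inequalities.

Sections 2 and 3 contain the complete proof of Theorem 1. Beyond elementary analysis, they use only interior smoothness for parabolic equations with smooth coefficients and the Poincaré inequality on a ball. Sections 4 and 5 are complements, on the size of $\lambda$ and on the case $\alpha<1$.

## 2. Proof of Theorem 1

For $k\in\frac{2\pi}L\mathbb Z^d$, the Fourier coefficient $g(t,v)=L^{-d/2}\int_{\mathbb T}h\,e^{-ik\cdot x}dx$ solves

$$
\partial_tg+ik\cdot v\,g=\mathcal Lg. \tag{5}
$$

Write

$$
N(t)=\|g(t)\|^2,\qquad G(t)=\|\nabla_vg(t)\|,\qquad \rho(t)=\int g(t)\,d\gamma .
$$

Testing (5) against $\bar g$ gives the energy identity

$$
N'=-2G^2. \tag{6}
$$

Equation (5) also says that $\partial_s\big(e^{isk\cdot v}g(t+s)\big)=e^{isk\cdot v}\mathcal Lg(t+s)$. Integrating in $v$ and $s$ gives, for $t,\delta\ge0$,

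$$
\rho(t)=\int e^{i\delta k\cdot v}g(t+\delta)\,d\gamma+\int_0^\delta\!\!\int e^{isk\cdot v}\,isk\cdot\nabla_vg(t+s)\,d\gamma\,ds. \tag{7}
$$

The routine cutoff that justifies (6) and (7) is given in Section 3.

We claim that every mode satisfies

$$
\lambda\int_0^{\tau/2}N\,dt\le\int_0^\tau G^2\,dt. \tag{8}
$$

If $k=0$, then $\rho\equiv0$ by (7) and the zero-average condition. Hence $N\le PG^2$, and (8) follows since $\lambda P\le1$.

Let $k\ne0$, and choose

$$
\delta=\frac a{|k|}\le\frac{aL}{2\pi}\le\frac\tau2 .
$$

Since $\gamma$ is radial, the mean $c$ of $\phi=e^{i\delta k\cdot v}$ has modulus $m$, and $\|\phi-c\|^2=1-m^2$. In the first term of (7), write

$$
\int\phi\, g\,d\gamma=c\rho+\int(\phi-c)(g-\rho)\,d\gamma .
$$

The Cauchy–Schwarz inequality and (2) then give

$$
|\rho(t)|\le m\,|\rho(t+\delta)|+R(t),\qquad R(t)=\sqrt{P(1-m^2)}\;G(t+\delta)+|k|\int_0^\delta s\,G(t+s)\,ds. \tag{9}
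$$

The function $R$ is a positive combination of translates of $G$ by at most $\tau/2$. Its total weight is $\sqrt{P(1-m^2)}+a\delta/2\le b$. By Minkowski's inequality,

$$
\int_0^{\tau/2}R^2\,dt\le b^2\int_0^\tau G^2\,dt. \tag{10}
$$

By (9) and convexity of the square,

$$
|\rho(t)|^2\le m\,|\rho(t+\delta)|^2+\frac{R(t)^2}{1-m}. \tag{11}
$$

Now $N\le|\rho|^2+PG^2$ by (2), and $|\rho(t+\delta)|^2\le N(t+\delta)\le N(t)$ by (6). Therefore

$$
(1-m)\,N(t)\le P\,G(t)^2+\frac{R(t)^2}{1-m}.
$$

Integrating over $(0,\tau/2)$ and using (10) proves (8).

Since $N$ is nonincreasing, $\int_0^\tau N\le2\int_0^{\tau/2}N$. Summing (8) over $k$ by Parseval's identity gives (3) at $t=0$. Time translation gives it for all $t$, since the zero average is conserved.

By (6) and (3), the function $H(t)=\int_t^{t+\tau}E$ satisfies

$$
H'(t)=E(t+\tau)-E(t)=-2\int_t^{t+\tau}D\le-\lambda H(t).
$$

Since $H(0)\le\tau E(0)$, this proves (4). The pointwise bound follows from $E(t)\le H(t-\tau)/\tau$ for $t\ge\tau$, and from $E(t)\le E(0)$ for $t\le\tau$. ∎

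## 3. Two standard facts

### Justification of (6) and (7)

Equation (5) has smooth coefficients and principal part $\partial_t-\Delta_v$. So $g$ is smooth for $t>0$, and there

$$
\partial_t|g|^2=\mathcal L|g|^2-2|\nabla_vg|^2. \tag{12}
$$

Let $\chi_n(v)=\chi(v/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, $0\le\chi\le1$ and $|\nabla\chi|\le1$. Integrating (12) against $\chi_n^2\,d\gamma$ gives

$$
\Big|\frac d{dt}\|\chi_ng\|^2+2\|\chi_n\nabla_vg\|^2\Big|\le\frac4n\|g\|\,\|\chi_n\nabla_vg\|\le\frac2n\big(N+\|\chi_n\nabla_vg\|^2\big).
$$

For $n\ge2$ it follows that $\int_0^T\|\chi_n\nabla_vg\|^2dt\le N(0)+\int_0^TN\,dt$. By Fatou's lemma, $G\in L^2(0,T)$ for every $T$.

The right-hand side of the last display therefore tends to $0$ in $L^1(0,T)$, which proves (6) in integrated form. For (7), use the test function $\chi_ne^{isk\cdot v}$. The extra term is at most $n^{-1}\int_t^{t+\delta}G$, which tends to $0$.

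### The Poincaré inequality for $\gamma_\alpha$

The following is the usual Lyapunov argument; compare [16] and [17, Appendix A].

**Lemma 2.** *Let $\alpha>0$, $\gamma=\gamma_\alpha$ and $w=\langle v\rangle^{-2\max(1-\alpha,0)}$. There is $P<\infty$ such that every smooth $u\in L^2(\gamma)$ satisfies*

$$
\int w\,\Big|u-\int u\,d\gamma\Big|^2d\gamma\le P\|\nabla u\|^2 .
$$

*For $\alpha\ge1$ we have $w=1$, and this is (2).*

*Proof.* Let $V=\langle v\rangle^\alpha$ and $U=\frac14|\nabla V|^2-\frac12\Delta V$. For $\varphi\in C_c^\infty$, expanding the square and integrating by parts gives

$$
0\le\big\|\nabla\varphi-\tfrac12\varphi\nabla V\big\|^2=\|\nabla\varphi\|^2-\int U|\varphi|^2d\gamma .
$$

At infinity, $U\sim\frac{\alpha^2}4|v|^{2\alpha-2}$. So $U\ge c_1w-c_2\mathbf 1_B$ for some ball $B$ and some $c_1,c_2>0$. Hence

$$
c_1\int w|\varphi|^2d\gamma\le\|\nabla\varphi\|^2+c_2\int_B|\varphi|^2d\gamma .
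$$

We may assume $\|\nabla u\|<\infty$. Take $\varphi=\chi_n(u-u_B)$, where $u_B$ is the Lebesgue mean of $u$ on $B$, and let $n\to\infty$. On $B$, the density $\gamma$ lies between two positive constants. The Poincaré inequality on $B$ thus gives $\int w|u-u_B|^2d\gamma\le C\|\nabla u\|^2$.

We may replace $u_B$ by $\int u\,d\gamma$, at the cost of a larger constant, because $w\le1$ and

$$
\Big|\int u\,d\gamma-u_B\Big|^2\le\int w^{-1}d\gamma\int w|u-u_B|^2d\gamma .\qquad∎
$$

## 4. The size of the rate

**Proposition 3.** *Let $\gamma=\gamma_\alpha$ with $\alpha\ge1$, and put $\theta=\int v_1^2\,d\gamma$ and $\mu=\int v_1^4\,d\gamma$.*

*(i) For $a=\min\{\sqrt{\theta/\mu},\,\pi\tau/L\}$, the rate in Theorem 1 satisfies*

$$
\frac1\lambda\le\frac{15P\mu}{\theta^2}+\frac{2P}{\theta}\,\frac{L^2}{\tau^2}+\frac{L^2}{8\theta^2}.
$$

*(ii) Suppose that $\varepsilon:=16\pi^2\tau^3/(3L^2)\le1/4$. If (4) holds with a rate $\lambda'$ for all zero-average solutions, then*

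$$
\lambda'\le\frac{128\pi^2}{3}\,\frac{\tau^2}{L^2}.
$$

*Proof.* (i) We have $\mu a^2\le\theta$ and $\theta a^2\le\theta^2/\mu\le1$. The Taylor bounds for the cosine give

$$
0<1-\frac{\theta a^2}2\le\int\cos(av_1)\,d\gamma\le1-\frac{\theta a^2}2+\frac{\mu a^4}{24}\le1-\frac{\theta a^2}3 .
$$

Thus $1-m\ge\theta a^2/3$. Also $b^2\le4P(1-m)+a^4L^2/(8\pi^2)$, so

$$
\frac1\lambda\le\frac{15P}{\theta a^2}+\frac{9L^2}{8\pi^2\theta^2}.
$$

Now use $a^{-2}\le\mu/\theta+L^2/(\pi\tau)^2$ and $\pi^2>9$.

(ii) Take $h_0=\cos(2\pi x_1/L)$. The solution has two complex conjugate modes, with $|k|=2\pi/L$. Normalise one of them so that $g(0)=1$, and put $y=\|g(2\tau)\|\le1$. Then $y^2=E(2\tau)/E(0)$.

Apply (7) with $t=0$ and $\delta=2\tau$. By Cauchy–Schwarz and (6),

$$
(1-y)^2\le\frac{|k|^2(2\tau)^3}3\int_0^{2\tau}G^2\,dt=\varepsilon\,(1-y^2).
$$

Hence $y\ge1-2\varepsilon$. On the other hand, (4) at $t=\tau$ gives $y^2\le e^{-\lambda'\tau}$. So $\lambda'\tau\le-2\log(1-2\varepsilon)\le8\varepsilon$. ∎

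Our rate therefore has the optimal order $\tau^2$ as $\tau\to0$ with $L$ fixed, and the optimal order $L^{-2}$ as $L\to\infty$ with $\tau$ fixed. For $\alpha=2$ one has $P=\theta=1/2$ and $\mu=3/4$, so in every dimension

$$
\frac1\lambda\le23+\frac{2L^2}{\tau^2}+\frac{L^2}2 .
$$

For comparison, the closed formula for the rate stated in [1, Section 4] has order $L^{-3}$ as $L\to\infty$. It has order $\tau$ as $\tau\to0$, so by (ii) it cannot hold for very short windows. This does not affect the statement of [1, Theorem 1].

## 5. Subexponential equilibria

Inequality (11) also gives the second result of [1], Theorem 3 there. The proof in [1] imports a uniform moment bound from [17, Proposition 4], where it is obtained by a semigroup splitting. Here that bound is a consequence of (11).

**Theorem 4.** *Let $\gamma=\gamma_\alpha$ with $0<\alpha<1$. Let $\sigma>0$ and $p=\frac{\sigma}{2(1-\alpha)}$. There is $K=K(d,\alpha,\sigma,L)$ such that every zero-average solution satisfies, for all $t\ge0$ and $\tau>0$,*

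$$
\frac1\tau\int_t^{t+\tau}E(s)\,ds\le E(t)\le K(1+t)^{-p}M_0,\qquad M_0=\iint\langle v\rangle^\sigma h_0^2\,dx\,d\gamma .
$$

*Proof.* The first inequality holds because $E$ is nonincreasing. For the second, assume $M_0<\infty$. Take $w$ and $P$ from Lemma 2, and put $W=\langle v\rangle^\sigma=w^{-p}$.

*Step 1: an integrated bound.* We show that, for some $A=A(d,\alpha,L)$,

$$
\int_t^\infty\!\!\iint w\,h^2\,dx\,d\gamma\,ds\le A\,E(t). \tag{13}
$$

It suffices to take $t=0$. For $k\neq0$, use the notation of Section 2 with $a=1$, so that $\delta\le L/(2\pi)$. Lemma 2 gives

$$
\Big|\int\phi\,(g-\rho)\,d\gamma\Big|\le\Big(P\int w^{-1}d\gamma\Big)^{1/2}G .
$$

So (9) and (11) hold with this constant in place of $\sqrt{P(1-m^2)}$. Minkowski's inequality and (6) give $\int_0^\infty R^2\le CN(0)$, with $C$ independent of $k$.

Integrate (11) over $(0,T)$, and use $\int_0^T|\rho(t+\delta)|^2dt\le\int_0^T|\rho|^2dt+\delta N(0)$. This yields, for every $T$,

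$$
(1-m)\int_0^T|\rho|^2dt\le\Big(\frac L{2\pi}+\frac C{1-m}\Big)N(0).
$$

The same bound is trivial for $k=0$. Since $\int w|g|^2d\gamma\le2|\rho|^2+2PG^2$, using (6) and summing over $k$ proves (13).

*Step 2: the moment bound.* The function

$$
\mathcal LW=\sigma\langle v\rangle^{\sigma-2}\Big(d+(\sigma-2)\frac{|v|^2}{\langle v\rangle^2}-\alpha|v|^2\langle v\rangle^{\alpha-2}\Big)
$$

is negative for large $|v|$. Hence $\mathcal LW\le C_1w$ for some $C_1>0$.

Let $F$ be smooth, concave and nondecreasing, with $F(r)=r$ for $r\le1$ and $F$ constant for $r\ge2$. Then $W_n=nF(W/n)$ satisfies $0\le W_n\le W$ and, by the chain rule, $\mathcal LW_n\le C_1w$. Since $W_n$ is a constant plus a function in $C_c^\infty$, (6) and (12) give

$$
\int W_n|g(t)|^2d\gamma\le\int W|g(0)|^2d\gamma+C_1\int_0^t\!\!\int w|g|^2d\gamma\,ds .
$$

Let $n\to\infty$, sum over $k$, and use (13) and $E(0)\le M_0$. We obtain

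$$
\iint W\,h(t)^2\,dx\,d\gamma\le M:=(1+AC_1)M_0 . \tag{14}
$$

*Step 3: decay.* For every $r>0$ we have $1\le rw+(rw)^{-p}=rw+r^{-p}W$. Multiply by $h^2$ and integrate over $(t,2t)\times\mathbb T\times\mathbb R^d$. By (13), (14) and the monotonicity of $E$,

$$
tE(2t)\le rA\,E(t)+t\,r^{-p}M .
$$

Choose $r=t/(2^{p+1}A)$. Then $u(t)=t^pE(t)$ satisfies

$$
u(2t)\le\tfrac12u(t)+(2^{p+2}A)^pM .
$$

Since $u$ is bounded on bounded intervals, taking suprema over such intervals gives $u\le2(2^{p+2}A)^pM$. Together with $E\le M_0$, this proves the theorem. ∎

## References

[1] G. Brigati, *Time averages for kinetic Fokker–Planck equations*, Kinet. Relat. Models 16 (2023); first posted on arXiv in June 2021.

[2] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024); arXiv:1902.04037.

[3] Y. Cao, J. Lu, L. Wang, *On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics*, Arch. Ration. Mech. Anal. 247 (2023).

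[4] G. Brigati, G. Stoltz, *How to construct explicit decay rates for kinetic Fokker–Planck equations?*, SIAM J. Math. Anal. 57 (2025), 3587–3622.

[5] A. Eberle, A. Guillin, L. Hahn, F. Lörler, M. Michel, *Convergence of non-reversible Markov processes via lifting and flow Poincaré inequality*, arXiv:2503.04238.

[6] B. Li, J. Lu, *Space-time HWI inequalities and the Wasserstein current for kinetic equations*, arXiv:2611.04831.

[7] F. Hérau, *Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation*, Asymptot. Anal. 46 (2006).

[8] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).

[9] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1005.1495.

[10] Z. Fan, B. Li, J. Lu, *Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method*, arXiv:2604.10068.

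[11] E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, *Hypocoercivity without confinement*, Pure Appl. Anal. 2 (2020), 203–232.

[12] A. Haraux, *Une remarque sur la stabilisation de certains systèmes du deuxième ordre en temps*, Portugal. Math. 46 (1989).

[13] D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.

[14] F. Achleitner, A. Arnold, V. Mehrmann, E. A. Nigsch, *Long- and short-time behavior of hypocoercive evolution equations via modal decompositions*, arXiv:2501.15879.

[15] A. Loher, C. Mooney, C. Mouhot, *Döblin–Fourier cancellation and kinetic Aleksandrov estimates*, arXiv:2610.03083.

[16] D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, *A simple proof of the Poincaré inequality for a large class of probability measures*, Electron. Commun. Probab. 13 (2008).

[17] E. Bouin, J. Dolbeault, L. Lafleche, C. Schmeiser, *Hypocoercivity and sub-exponential local equilibria*, Monatsh. Math. 194 (2021); arXiv:1911.10961.
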